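\documentclass{article}
\usepackage{latexsym}

\def\H{{\cal H}}
\def\L{{\cal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\noindent {\bf Proof\,\ }}{\hfill\mbox{\ $\Box$} \smallskip}

\begin{document}

\title{A note on computing peaks in $k$-levels\\ by nested selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katoh and Tokuyama showed that the $\kappa$ local peaks of the $k$-level of
$n$ lines over a given interval can be found in
$O(n\log n)+\tilde{O}((\kappa n)^{2/3})$ time.
We give a simpler proof of this deterministic bound.
Each peak is obtained separately, by running one selection routine inside a
mirror image of itself. No parametric search or parallel algorithm is needed,
and the only non-elementary tool is Matou\v{s}ek's partition theorem.
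\end{abstract}

\section{Introduction}

The $k$-level $\L_k$ of a set $\H$ of $n$ lines is the graph of the function
whose value at $x$ is the $k$-th smallest of the heights of the lines at $x$.
It has $O(nk^{1/3})$ vertices~\cite{Dey}, and it can have superlinearly
many~\cite{Toth}. At most $2k-1$ of them are {\em peaks}, that is, local maxima
or minima. The peaks cut the level into monotone pieces, and one would like to
find them without tracing those pieces.

Katoh and Tokuyama~\cite[Theorem 3.5]{KT} found the $\kappa$ peaks over an
interval $I$ in $O(n\log n)+\tilde{O}((\kappa n)^{2/3})$ time, where
$\tilde{O}$ suppresses powers of $\log n$.
They start from a parallel version of range searching with a trade-off between
preprocessing and query time. A first parametric search turns it into a parallel
algorithm for evaluating the level. A decomposition into concave chains lets them
count the peaks between two abscissae. A second parametric search then simulates
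the first, and the simulation is cloned whenever two peaks disagree on a
comparison.

Chan~\cite{Chan} later studied local minima of levels in connection with linear
programming with violations. As we recall it, he lowers the exponent $2/3$ to
$3/5$ for the whole level by bringing in cuttings and bounds on the complexity of
levels. We have not rechecked that bound, and we neither use nor improve it.

We prove the theorem of Katoh and Tokuyama by a direct algorithm, keeping both
the output sensitivity and the exact $O(n\log n)$ term.
A peak is the crossing of an increasing level of the positive-slope lines with a
decreasing level of the negative-slope lines. Sorting at the two ends of $I$
tells us which pairs of levels are wanted.
To intersect two such levels, we run quickselect along one of them. This
requires intersecting a pivot line with that level, which is the same selection
problem with the two families exchanged.
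The pivots come from an ordering of the lines in which the lines below any point
form few runs. Evenly spaced lines in this ordering are a good sample, and two
medians turn the sample into a pivot.
Thus both parametric searches, the parallel queries, the cloning and the concave
chains disappear. We also derive the required trade-off, rather than citing it,
from the partition theorem~\cite{Mat}, which is among the preliminaries
of~\cite{KT} as well.

The ingredients have earlier sources. A crossing of two oppositely monotone
levels is dual to a biased ham-sandwich cut of two separated point sets; see
Megiddo~\cite{Meg} for computing one cut, and \cite{SZ,BHHSW} for
generalizations. Orderings with few runs are the spanning paths of low crossing
number of Chazelle and Welzl~\cite{CW}, and their use for sampling goes back
to~\cite{MWW}. The two-median construction is the planar case of the approximate
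centerpoint of Mulzer and Werner~\cite{MW}. Nested selection among line crossings
also occurs in randomized algorithms for the repeated median~\cite{MMN}.
What we add is their combination into the deterministic routine of
Lemma~\ref{lem:select}, and the proof of the theorem by using it twice.

\section{Preliminaries}

We work on the real RAM, and all time bounds are deterministic and worst case.
A point $q$ gives each non-vertical line one of three {\em labels}, according as
the line passes below, through, or above $q$.
In a sequence of lines, a {\em run} is a maximal block of consecutive lines with
the same label. Passing to a subsequence does not increase the number of runs.

\subsection{Matou\v{s}ek's partition and orderings with few runs}

In the following theorem, triangles are relatively open and may be degenerate.
A line {\em crosses} a triangle if it meets the triangle without containing it.

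\begin{theorem}[Matou\v{s}ek \cite{Mat}]\label{thm:partition}
There is a constant $c$ with the following property.
Given $m$ points in the plane and an integer $s$ with $\sqrt m\le s\le m/2$,
one can in $O(m\log(m/s))$ time split the points into classes of size between $s$
and $2s$, and enclose each class in a triangle, so that no line crosses more than
$c\sqrt{m/s}$ of the triangles.
\end{theorem}

The next lemma describes the standard partition tree, with small arrangements
stored at its leaves, as an ordering of the lines.

\begin{lemma}\label{lem:runs}
Let $1\le g\le n$. There is an integer $Q=\tilde{O}(\sqrt{n/g})$ such that any
set $S$ of at most $n$ non-vertical lines can be preprocessed in $O(ng\log n)$
time as follows. We obtain a sorted list of $O(ng)$ vertical {\em walls}, which
cut the plane into closed slabs, and for each slab $\sigma$ an implicit ordering
$\pi_\sigma$ of $S$ with these properties.
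\begin{enumerate}
\item[(a)] The line at a given position of $\pi_\sigma$ can be read in
$O(\log n)$ time.
\item[(b)] For any $q\in\sigma$, the labels form at most $Q$ runs in
$\pi_\sigma$. The runs can be listed, as labelled intervals of positions, in
$\tilde{O}(Q)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the line $y=ax+b$ by the point $(a,b)$. Its label at $q=(x_0,y_0)$ is
the sign of $ax_0+b-y_0$. This function of $(a,b)$ vanishes on a line $q^*$, so
the label is constant on every triangle that $q^*$ does not cross.

Build a tree with root $S$, and say that a node with $m$ points has weight
$u=m/g$. It is a leaf if $u\le 81$. Otherwise apply Theorem~\ref{thm:partition}
with $s=\lceil\sqrt{mg}\,\rceil$. In $O(m\log u)$ time this gives at most
$\sqrt u$ children, each of weight at most $3\sqrt u\le u^{3/4}$.
Weights at depth $d$ are therefore at most $n^{(3/4)^d}$. Hence the depth is at
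most some $D=O(\log\log n)$, and the construction takes
$\sum_d O((3/4)^d\,n\log n)=O(n\log n)$ time.

For each leaf, sweep the arrangement of its $O(g)$ lines, store each of its
levels as a sorted array of edges, and put a wall through each of its vertices.
Including the sorting of the walls, this takes $O(ng\log n)$ time in total.
Within a slab $\sigma$, the lines of a leaf have a fixed order from bottom to
top. Let $\pi_\sigma$ be the concatenation of these orders, with the leaves taken
in depth-first order. Every node occupies an interval of positions that does not
depend on $\sigma$. The $t$-th line of a leaf is found by binary search in its
$t$-th level, which gives (a).

For (b), {\em open} the root, and recursively open every child of an opened node
whose triangle is crossed by $q^*$. An unopened child has a single label.
An opened leaf has at most three runs, which we find by binary search.
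An opened node of weight $u$ has at most $cu^{1/4}$ opened children, and the
square roots of their weights add up to at most
$cu^{1/4}(3\sqrt u)^{1/2}\le 2c\sqrt u$.
So the sum of $\sqrt u$ over the opened nodes at depth $d$ is at most
$(2c)^d\sqrt{n/g}$. This sum also bounds the number of their children.
We thus examine at most
\[
1+\sum_{d<D}(2c)^d\sqrt{n/g}=\tilde{O}(\sqrt{n/g})
\]
nodes. Take $Q$ to be three times this bound, rounded up.
\end{proof}

\subsection{A pivot from two medians}

Call a line {\em rising} if its slope is positive and {\em falling} if its slope
is negative. We need a pivot line that splits a set of lines well without knowing
at which of its points it will be tested.

\begin{lemma}\label{lem:pivot}
Let $h_1,\ldots,h_w$ be rising lines, where $w\ge1$. From the $8Q$ samples
$h_{\lceil tw/(8Q)\rceil}$, $1\le t\le 8Q$, we can compute in $\tilde{O}(Q)$ time
a rising line $\ell$ such that the following hold for every $q\in\ell$.
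\begin{enumerate}
\item[(a)] Some $h_a$ passes through or below $q$, and some $h_b$ passes through
or above $q$.
\item[(b)] If the labels at $q$ form at most $Q$ runs in $h_1,\ldots,h_w$, then
there are at least $w/8$ lines of each of these two kinds.
\end{enumerate}
\end{lemma}

\begin{proof}
Samples are counted with repetition. Sort them by slope, let $\mu$ be a median
slope, and pair the first $4Q$ with the last $4Q$.
Regarding lines as linear functions, take from each pair a convex combination of
slope $\mu$. Let $\ell$ be a median of these $4Q$ parallel lines.
For $q\in\ell$, at least $2Q$ of the combinations pass through or below $q$.
Whenever a combination does so, so does a member of its pair.
Hence at least $2Q$ samples pass through or below $q$.

Now assign to $h_a$ the interval $(a-1,a]$, and cut $(0,w]$ into $8Q$ equal
half-open blocks. The right end of the $t$-th block belongs to the $t$-th sample.
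If there are at most $Q$ runs, the label changes within fewer than $Q$ blocks.
So at least $Q$ blocks belong entirely to lines passing through or below $q$, and
these blocks have total length at least $w/8$.
Both arguments apply equally with ``above'' in place of ``below''.
\end{proof}

\section{Finding all peaks of the $k$-level}

As in~\cite{KT}, no line of $\H$ is horizontal or vertical. We also make the
usual assumption that no three lines meet in a point, which is implicit in the
peak counting of~\cite{KT}; see Section~\ref{sec:remarks}.

Let $R$ and $F$ be the sets of rising and falling lines of $\H$.
Write $R_i$ for the $i$-level of $R$ and $F_j$ for the $j$-level of $F$, where
$1\le i\le|R|$ and $1\le j\le|F|$.
As functions, they are continuous bijections of the real line, with $R_i$
increasing and $F_j$ decreasing. So they cross in exactly one point $p_{ij}$.

\begin{lemma}\label{lem:peaks}
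The maximal peaks of $\L_k$ are the points $p_{ij}$ with $i+j=k+1$, and the
minimal peaks are those with $i+j=k$. Distinct pairs give distinct peaks.
The pairs whose peaks lie over a given interval $I$ can be listed in
$O(n\log n)$ time.
\end{lemma}

\begin{proof}
A peak is a vertex of the arrangement. Near a vertex with $b$ lines strictly
below it, $\L_{b+1}$ is the minimum of the two lines through the vertex and
$\L_{b+2}$ is their maximum. No other level contains the vertex.
These two levels have a peak there exactly when one line is rising and the other
is falling. Such a vertex is $p_{ij}$ if and only if it has $i-1$ rising and
$j-1$ falling lines strictly below it, and then $b=i+j-2$.
Since every $p_{ij}$ is such a vertex, the first two assertions follow.

Because $R_i-F_j$ is increasing, $p_{ij}$ lies over $I=[x_0,x_1]$ exactly when
\[
R_i(x_0)\le F_j(x_0)\quad\mbox{and}\quad R_i(x_1)\ge F_j(x_1).
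\]
The test is strict at an open end of $I$, and is omitted at an infinite end.
After sorting $R$ and $F$ by height at $x_0$ and at $x_1$, we test each of the
$O(n)$ pairs in constant time.
\end{proof}

It remains to compute $p_{ij}$ from $(i,j)$.
A {\em descending curve} is either a vertical line, directed downward, or the
graph of a continuous decreasing function on the real line, directed to the
right. It crosses every rising line and every $R_i$ exactly once, from above to
below. A {\em probe} of a descending curve $\gamma$ returns its intersection with
a given rising line or, if $\gamma$ is not vertical, with a given vertical line.

\begin{lemma}\label{lem:select}
Suppose that $R$ has been preprocessed by Lemma~\ref{lem:runs}.
For any $i$ and any descending curve $\gamma$, we can find the point
$p=\gamma\cap R_i$ with $O(\log n)$ probes and $\tilde{O}(Q)$ further time.
\end{lemma}

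\begin{proof}
We can compare any point $q\in\gamma$ with $p$ in $\tilde{O}(Q)$ time, by adding
up the lengths of its runs. Indeed, $q$ precedes $p$ if at least $i$ lines of $R$
pass strictly below $q$. It follows $p$ if fewer than $i$ pass through or below
$q$. Otherwise $q=p$, and whenever this happens we stop.

We maintain an open arc $\alpha$ of $\gamma$ that contains $p$ and lies in one
slab $\sigma$. If $\gamma$ is vertical, start with $\alpha=\gamma$.
Otherwise obtain $\alpha$ by binary search over the walls, with one probe and one
comparison per step.
The {\em candidates} are the lines of $R$ that cross $\alpha$. Equivalently, they
pass strictly below its first endpoint and strictly above its last, where an end
at infinity imposes no condition. There is always a candidate, since some line of
$R$ passes through $p$. Repeat the following steps.
\begin{enumerate}
\item From the runs at the endpoints of $\alpha$, obtain the candidates as $O(Q)$
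intervals of positions in $\pi_\sigma$. Let $h_1,\ldots,h_w$ denote the
candidates in this order.
\item Scan these intervals to read off the $8Q$ samples, and compute the pivot
$\ell$ of Lemma~\ref{lem:pivot}.
\item Probe for $q=\gamma\cap\ell$ and compare $q$ with $p$. If $q\ne p$, cut
$\alpha$ at $q$ and keep the part containing $p$.
\end{enumerate}
A round takes one probe and $\tilde{O}(Q)$ time.
By Lemma~\ref{lem:pivot}(a), some candidate crosses $\gamma$ at or after $q$, and
some candidate crosses it at or before $q$. Hence $q\in\alpha\subseteq\sigma$,
and the labels at $q$ form at most $Q$ runs in $h_1,\ldots,h_w$.
By Lemma~\ref{lem:pivot}(b), at least $w/8$ candidates are lost, whichever part
is kept. Since a candidate always remains, we reach $q=p$ within $O(\log n)$
rounds.
\end{proof}

\begin{theorem}[Katoh and Tokuyama]\label{thm:main}
If $\L_k$ has $\kappa$ peaks over an interval $I$, they can all be found
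deterministically in $O(n\log n)+\tilde{O}((\kappa n)^{2/3})$ time.
\end{theorem}

\begin{proof}
List the $\kappa$ pairs $(i,j)$ by Lemma~\ref{lem:peaks}, and stop if there are
none. Note that $\kappa\le2\min(|R|,|F|)\le n$.
Preprocess $R$ and $F$ by Lemma~\ref{lem:runs} with
$g=\lceil(\kappa^2/n)^{1/3}\rceil$.

The reflection $x\mapsto-x$ makes the lines of $F$ rising, and turns any rising
or vertical line into a descending curve. A straight line can be probed in
constant time. So the mirror image of Lemma~\ref{lem:select} intersects $F_j$
with any rising or vertical line in $\tilde{O}(Q)$ time.
This is exactly a probe of the descending curve $F_j$.
Lemma~\ref{lem:select} with $\gamma=F_j$ therefore finds $p_{ij}$ in
$\tilde{O}(Q)$ time. The total time is
\[
O(ng\log n)+\tilde{O}(\kappa\sqrt{n/g})
=O(n\log n)+\tilde{O}((\kappa n)^{2/3}),
\]
because $ng\le n+(\kappa n)^{2/3}$ and $\kappa\sqrt{n/g}\le(\kappa n)^{2/3}$.
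\end{proof}

At most $2k-1$ pairs of positive integers have sum $k$ or $k+1$. This gives the
bound for the whole level.

\begin{corollary}\label{cor:all}
The set of all peaks of $\L_k$ can be found in
$O(n\log n)+\tilde{O}((kn)^{2/3})$ time.
\end{corollary}

\subsection{Finding the highest or lowest peaks}

The proof of Theorem~\ref{thm:main} works for any list of at most $n$ pairs.
The bound of~\cite{KT} for selected peaks therefore follows once the right pairs
are known. As in \cite{RW,KT}, we search for a threshold height by slope
selection~\cite{CSSS}, which finds the vertex of a given rank by height, in an
arrangement of $n$ lines, in $O(n\log n)$ time. This tool is used only here.

\begin{corollary}
For $1\le\tau\le\kappa$, the $\tau$ highest, or lowest, peaks over $I$ can be
found in $O(n\log^2n)+\tilde{O}((\tau n)^{2/3})$ time. The same holds if only
maximal peaks, or only minimal peaks, are considered.
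\end{corollary}

\begin{proof}
List the relevant pairs by Lemma~\ref{lem:peaks}.
The point $p_{ij}$ is above, at, or below height $y$ according as
$F_j^{-1}(y)-R_i^{-1}(y)$ is positive, zero, or negative.
Sorting $R$ and $F$ along the horizontal line at height $y$ thus compares all the
listed peaks with $y$ in $O(n\log n)$ time.
Binary search over the ranks of the vertex heights finds the height of the
$\tau$-th highest, or lowest, peak in $O(n\log^2n)$ time.
This identifies the $\tau$ pairs, with ties broken arbitrarily, and we compute
their points as in Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} uses the absence of triple points only in
Lemma~\ref{lem:peaks}, and Corollary~\ref{cor:all} holds without that assumption.
To see this, consider a point of $\L_k$ with $a$ rising and $b$ falling lines
strictly below it, and $u$ rising and $v$ falling lines through it.
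Put $t=k-a-b$. The level arrives on a rising line exactly when $t\le u$, and
leaves on a falling line exactly when $t\le v$.
So a maximal peak equals $p_{a+1,\,b+t}$, and a minimal peak equals
$p_{a+u,\,b+t-u}$. Every peak is thus among the at most $2k-1$ points that we
compute. The runs at each of these points give $a,b,u,v$, and hence tell us
whether to keep it. Theorem~\ref{thm:main} also remains valid, provided that
$\kappa$ counts the listed pairs.

Katoh and Tokuyama also study the bottleneck edge of a parametric spanning tree.
Those results rest on a separate argument and are not treated here.

\begin{thebibliography}{99}

\bibitem{BHHSW}
M. Borzechowski, S. Haslebacher, H. P. Hoang, P. Schnider, and S. Weber,
``Splitting Sandwiches Unevenly via Unique Sink Orientations and Rainbow
Arrangements,'' arXiv:2602.10795 (2026).

\bibitem{Chan}
T. M. Chan, ``Low-Dimensional Linear Programming with Violations,''
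{\em SIAM J. Comput.,} {\bf 34} (2005), pp. 879--893.

\bibitem{CW}
B. Chazelle and E. Welzl,
``Quasi-Optimal Range Searching in Spaces of Finite VC-Dimension,''
{\em Discrete \& Comput. Geom.,} {\bf 4} (1989), pp. 467--489.

\bibitem{CSSS}
R. Cole, J. Salowe, W. Steiger, and E. Szemer\'{e}di,
``An Optimal-Time Algorithm for Slope Selection,''
{\em SIAM J. Comput.,} {\bf 18} (1989), pp. 792--810.

\bibitem{Dey}
T. K. Dey, ``Improved Bounds for Planar $k$-Sets and Related Problems,''
{\em Discrete \& Comput. Geom.,} {\bf 19} (1998), pp. 373--382.

\bibitem{KT}
N. Katoh and T. Tokuyama,
``Notes on Computing Peaks in $k$-Levels and Parametric Spanning Trees,''
arXiv:cs/0103024 (2001).

\bibitem{Mat}
J. Matou\v{s}ek, ``Efficient Partition Trees,''
{\em Discrete \& Comput. Geom.,} {\bf 8} (1992), pp. 315--334.

\bibitem{MMN}
J. Matou\v{s}ek, D. M. Mount, and N. S. Netanyahu,
``Efficient Randomized Algorithms for the Repeated Median Line Estimator,''
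{\em Algorithmica,} {\bf 20} (1998), pp. 136--150.

\bibitem{MWW}
J. Matou\v{s}ek, E. Welzl, and L. Wernisch,
``Discrepancy and Approximations for Bounded VC-Dimension,''
{\em Combinatorica,} {\bf 13} (1993), pp. 455--466.

\bibitem{Meg}
N. Megiddo, ``Partitioning with Two Lines in the Plane,''
{\em J. Algorithms,} {\bf 6} (1985), pp. 430--433.

\bibitem{MW}
W. Mulzer and D. Werner,
``Approximating Tverberg Points in Linear Time for Any Fixed Dimension,''
{\em Proc. 28th SoCG} (2012), pp. 303--310; arXiv:1107.0104.

\bibitem{RW}
T. Roos and P. Widmayer, ``$k$-Violation Linear Programming,''
{\em Information Processing Letters,} {\bf 52} (1994), pp. 109--114.

\bibitem{SZ}
W. Steiger and J. Zhao,
``Generalized Ham-Sandwich Cuts for Well Separated Point Sets,''
{\em Proc. 20th CCCG} (2008).

\bibitem{Toth}
G. T\'{o}th, ``Point Sets with Many $k$-Sets,''
{\em Proc. 16th SoCG} (2000), pp. 37--42.

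\end{thebibliography}
\end{document}
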